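\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Uo}{\mathcal{U}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\perp_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A lattice of regular operators without the Riesz--Kantorovich formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
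We construct, in ZFC, a Banach lattice $E$ whose regular operators form a vector lattice in which the lattice operations are not given by the Riesz--Kantorovich formulas. The space $E$ has no atoms and is not Dedekind $\sigma$-complete. We also characterize the Banach lattices which force the formulas when used as domains, and the separable Banach lattices which force them when used as ranges. Finally, we show that an increasing sequence of order continuous homomorphisms between Banach lattices can have a supremum which is not order continuous.\medskip

MSC2020 46A40, 46B42, 47B60, 47B65.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This article takes its cue from \cite{b}, where Bilokopytov examines which hypotheses are really needed in the theorems of Riesz--Kantorovich, Veksler and Ogasawara. Let $G,H$ be Archimedean vector lattices, and let $L_r(G,H)$ be the ordered space of regular operators. When $H$ is Dedekind complete, the first of these theorems has two conclusions: $L_r(G,H)$ is a vector lattice, and
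\begin{equation}\label{rk}
T^{+}x=\bigvee T[0,x],\qquad x\in G_+ .\tag{RK}
\end{equation}
Our main concern is whether, for general $H$, the first conclusion implies the second.

It was a long-standing problem whether \eqref{rk} holds for every individual operator which has a positive part. Elliott \cite{e} refuted this with an operator from $L_1[0,1]$ into a $\Co(K)$-space. However, an example with this domain cannot live in a lattice of operators. Indeed, if $H$ is a Banach lattice and $L_r(L_1[0,1],H)$ is a lattice, then $H$ is Dedekind $\sigma$-complete \cite[Theorem 3.3]{aw2}, and then \eqref{rk} holds by separability. The question of when $L_r(G,H)$ is a lattice has been studied in \cite{vr,aw1,aw2,w19}. For Banach lattices the standard sufficient conditions are that $H$ is Dedekind complete, that $G$ is separable and $H$ is Dedekind $\sigma$-complete, or that $G$ is atomic with order continuous norm. In each case the lattice structure comes from \eqref{rk}.\medskip

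We show that it can have a different origin. \emph{There is a Banach lattice $E$ such that $L_r(E)$ is a vector lattice and \eqref{rk} fails in it} (Theorem \ref{main} and Corollary \ref{cor}). The failure is very concrete: there are a projection $P$ on $E$, which is a lattice homomorphism, and $x>0$, such that
\[(I-P)^{+}=I,\qquad\text{while}\qquad \bigvee (I-P)[0,x]=0 .\]
The same space shows that $L_r(E)$ can be a Banach lattice algebra although $E$ is not even Dedekind $\sigma$-complete. We know of no earlier example with either feature.\footnote{We were not able to consult \cite{e,vr,w19} directly. Our account of Elliott's theorem follows \cite{b,kx,w24}.}

We also determine how far Elliott's phenomenon extends. Kiervin Starkey and Xanthos \cite{kx} proved that it does not occur if the range is atomic, or if the domain is atomic and the uniform closure of the span of its atoms has codimension at most one; see also \cite{aw1,w24}. We prove that a Banach lattice excludes it as a domain if and only if each of its non-zero quotients has an atom. A separable Banach lattice excludes it as a range if and only if its order continuous part is order dense. In particular, \eqref{rk} fails for an operator on $\Co[0,1]$.\medskip

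Several ideas in the construction have predecessors. Eliminating operators by a recursion of length $\mathfrak{c}$ over matrices, using almost disjoint families, is the method of Koszmider and Laustsen \cite{kl} for $\Co_0(K)$-spaces. The separable core of our space is in the spirit of the atomless lattice of Lacey and Wojtaszczyk \cite{lw}. Removing multipliers by constraints at infinity is familiar from Banach lattices with trivial centre \cite{w88}. The countability argument in Lemma \ref{matrix} is Whitley's \cite{wh}. What lets us combine them is the use of normalized indicators of sets of size about $2^{rn}$ inside $\ell_1$-blocks of size $2^n$. Different exponents $r$ give asymptotically disjoint vectors, so the recursion never runs out of room.

The paper is organized as follows. Section \ref{secspace} builds $E$, and Section \ref{secop} describes all regular operators on it. Section \ref{secforce} contains the two characterizations (Theorems \ref{domain} and \ref{range}) and explains why $E$ cannot be separable. In Section \ref{secce} we use $E$ to obtain the Banach lattice counterexample requested in \cite[Remark 2.17]{b}. All spaces are real, and we use standard facts from \cite{ab,mn} freely.

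\section{Construction of the space}\label{secspace}

\subsection{Flat vectors and small matrices}

Split $\N=\{1,2,\dots\}$ into the blocks $B_n:=\{2^n,\dots,2^{n+1}-1\}$, $n\ge0$. For $f:\N\to\R$ put $\|f\|_n:=\sum_{t\in B_n}|f(t)|$ and $f^{>k}:=f\1_{(k,\infty)}$. Let $Z$ be the Banach lattice of all $f$ with $\|f\|:=\sup_n\|f\|_n<\infty$, and let $e_s$, $s\in\N$, be its unit vectors. Let $Z_0$ be the closed ideal of those $f$ for which $\|f\|_n\to0$. The quotient homomorphism $\pi:Z\to Z/Z_0$ satisfies $\|\pi f\|=\limsup_n\|f\|_n$. We write $f\ad g$ if $\pi f$ and $\pi g$ are disjoint.

We call $u\in Z_+$ a \emph{flat vector of exponent} $r\in(0,1]$ if there is an infinite set $\dom u\subset\N$ with the following property. For $n\in\dom u$ the restriction of $u$ to $B_n$ is the uniform probability vector on a subset with $\lceil 2^{rn}\rceil$ elements, and $u$ vanishes on the other blocks. If flat vectors $u,v$ have exponents $r<\rho$, then $\|u\wedge v\|_n\le\lceil2^{rn}\rceil 2^{-\rho n}$. Hence $u\ad v$ whenever the exponents differ, and also whenever $\dom u\cap\dom v$ is finite.

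\begin{lemma}\label{exp}
Let $z\in Z_+$ and let $K\subset\N$ be infinite. There are an infinite $K'\subset K$ and a countable set $\Theta$ such that $\|z\wedge u\|_n\to0$ along $K'$, for every flat $u$ whose exponent is not in $\Theta$.
\end{lemma}
\begin{proof}
Let $\sigma_n$ be the measure on $[-\infty,\infty]$ which places mass $z(t)$ at $-\frac1n\log_2z(t)$, for each $t\in B_n$. The total masses are at most $\|z\|$, so $\sigma_n$ converges weak* to some $\sigma$ along an infinite $K'\subset K$. Let $\Theta$ be the set of atoms of $\sigma$.

Let $u$ have exponent $r\notin\Theta$, and let $\delta>0$. At most $\|z\|2^{(r-\delta)n}$ points of $B_n$ satisfy $z(t)>2^{-(r-\delta)n}$. Treating separately these points and the points where $z(t)<2^{-(r+\delta)n}$, we get
\[\|z\wedge u\|_n\le \|z\|2^{-\delta n}+\lceil2^{rn}\rceil2^{-(r+\delta)n}+\sigma_n([r-\delta,r+\delta]).\]
The upper limit along $K'$ is at most $\sigma([r-\delta,r+\delta])$, which tends to $0$ with $\delta$.
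\end{proof}

By a \emph{matrix} we mean $A=(a_{ts})_{t,s\in\N}$ whose entrywise modulus $|A|$ maps $Z$ into $Z$. It acts on $Z$ by $(Af)(t)=\sum_sa_{ts}f(s)$. We denote its off-diagonal part by $A^{\circ}$. We call $A$ \emph{small} if
\begin{equation}\label{small}
\big\||A|\,|f|^{>k}\big\|\xrightarrow[k\to\infty]{}0
\end{equation}
for every flat $f$. The set of all $f$ satisfying \eqref{small} is a closed ideal containing $Z_0$. Hence, for a small $A$, \eqref{small} holds on the closed ideal generated by $Z_0$ and the flat vectors.

We call $A$ \emph{almost scalar} if $A-cI$ is small for some $c\in\R$. Such matrices form a vector space. If in addition $A\ge0$, then $c\ge0$, as otherwise $|A-cI|\ge|c|I$.

\subsection{The recursion}

Fix $p:\N\to\N$ such that $p(n)\le n$ for all $n$, and $p^{-1}(s)$ is infinite for all $s$. Let $h_s$ be the flat vector of exponent $1$ with domain $p^{-1}(s)$. For an indexed family of flat vectors, we call a set of indices \emph{almost disjoint} if the corresponding domains have finite pairwise intersections.

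\begin{proposition}\label{rec}
There is a family $(u_\gamma)_{\gamma\in\Lambda}$ of flat vectors with exponents in $(0,1)$, such that $u_\gamma\ad u_{\gamma'}$ for $\gamma\ne\gamma'$, and a partition $\Lambda=\Lambda_1\cup\Lambda_2$, with the following properties. Each $\Lambda_i$ has an uncountable almost disjoint subset. Moreover, put $\Uo:=\{h_s\}_{s\in\N}\cup\{u_\gamma\}_{\gamma\in\Lambda}$. Then, for every $i\in\{1,2\}$ and every matrix $A\ge0$ which is not almost scalar, one of the following holds:
\begin{itemize}
\item[(a)] There are $\gamma\in\Lambda_i$ and $z\in[0,Au_\gamma]\setminus Z_0$ such that $z\ad g$ for all $g\in\Uo$.
\item[(b)] There are $g\in\Uo$, $\delta>0$ and $\gamma_1,\gamma_2,\ldots\in\Lambda_i$ such that the sets $\dom u_{\gamma_m}$ are pairwise disjoint and $\|\pi(Au_{\gamma_m}\wedge g)\|\ge\delta$ for all $m$.
\item[(c)] $A^\circ$ is small, and there is an uncountable almost disjoint $\Lambda'\subset\Lambda_i$ such that $u_\gamma\ad Ae_s$ and $(w-b)u_\gamma\notin Z_0$, for all $\gamma\in\Lambda'$, $s\in\N$ and $b\in\R$. Here $w(t):=a_{tt}$.
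\end{itemize}
\end{proposition}
\begin{proof}
List the pairs $(A,i)$ in order type $\mathfrak{c}$. At the step devoted to $(A,i)$ we choose one exponent $r$. We then add to the family, with indices in $\Lambda_i$, some flat vectors of exponent $r$ with almost disjoint domains. Finally, we \emph{ban} a countable set of exponents, including $r$, from all later steps. Fewer than $\mathfrak{c}$ exponents are banned before any given step, so every interval $(0,\rho)$ contains $\mathfrak{c}$ available ones. These rules guarantee $u_\gamma\ad u_{\gamma'}$ for $\gamma\neq\gamma'$.\medskip

\emph{Case 1: $A^\circ$ is not small.} There are a flat $v$, of exponent $\rho$, and $\varepsilon>0$ such that $\|A^\circ v^{>k}\|>2\varepsilon$ for all $k$. By monotone convergence there are successive finite sets $D_1<D_2<\cdots$ in $\dom v$ and numbers $n_j$ such that
\[\|A^\circ v_j\|_{n_j}>2\varepsilon,\]
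where $v_j$ is the restriction of $v$ to $\bigcup_{n\in D_j}B_n$. For each $n$ we have $\sum_j\|A^\circ v_j\|_n\le\|Av\|$, and so $n_j\to\infty$. Choose an available $r<\rho$. After passing to a subsequence, the sets $D_j\cup\{n_j\}$ are pairwise disjoint, and $\lceil2^{rn}\rceil\le\frac12\lceil2^{\rho n}\rceil$ for $n\in\bigcup_jD_j$.

Fix $j$. Independently for each $n\in D_j$, pick a uniformly random subset of $B_n\cap\supp v$ with $\lceil2^{rn}\rceil$ elements. Let $W_j$ be the union of these subsets, and let $x_j$ be the sum of their uniform probability vectors. For $s\in\supp v_j$ and $t\ne s$ we have
\[\mathbb{E}\big[x_j(s)\1_{\{t\notin W_j\}}\big]=v_j(s)\,\mathbb{P}(t\notin W_j\mid s\in W_j)\ge\tfrac12v_j(s).\]
Therefore $z_j:=\1_{B_{n_j}\setminus W_j}Ax_j$ has expected norm at least $\varepsilon$. Fix an outcome with $\|z_j\|\ge\varepsilon$.

For an infinite $M\subset\N$ form the pointwise sums $x_M:=\sum_{j\in M}x_j$ and $z_M:=\sum_{j\in M}z_j$. Then $x_M$ is flat of exponent $r$, and
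\[0\le z_M\le Ax_M,\qquad z_M\notin Z_0,\qquad z_M\wedge x_M=0 .\]
The last equality uses the disjointness of the sets $D_j\cup\{n_j\}$. Lemma \ref{exp}, applied to $z_\N$ and $\{n_j\}_{j}$, gives an infinite $M$ and a countable $\Theta$ such that $z_M\ad u$ for all flat $u$ with exponent outside $\Theta$. Ban $\Theta\cup\{r\}$.

Suppose that $z_M\ad g$ whenever $g$ is one of the $h_s$ or a vector added at an earlier step. Then add $x_M$. Because of the ban, (a) holds at the end of the recursion. Otherwise there are such a $g$, a number $\delta>0$ and an infinite $M'\subset M$ with $\|z_j\wedge g\|\ge\delta$ for $j\in M'$. Split $M'$ into infinite sets $M_1,M_2,\dots$ and add all the vectors $x_{M_m}$. Then (b) holds.\medskip

\emph{Case 2: $A^\circ$ is small.} Call $S\subset\N$ \emph{thick} if, for some $\rho>0$, we have $|S\cap B_n|\ge2^{\rho n}$ for infinitely many $n$. The set $\N$ is thick, and a finite union of non-thick sets is not thick. The diagonal $w$ is bounded, so by compactness there is $c$ such that $\{|w-c|<\delta\}$ is thick for every $\delta>0$.

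If $\{|w-c|>2\delta\}$ is not thick, then $\limsup_n\|(w-c)u\|_n\le2\delta$ for every flat $u$. This cannot happen for all $\delta>0$, because $A-cI$ is not small. Hence, for some $\delta>0$, both $S_1:=\{|w-c|<\delta\}$ and $S_2:=\{|w-c|>2\delta\}$ are thick. Choose $\rho\in(0,1)$ and disjoint infinite $K_1,K_2\subset\N$ with $|S_l\cap B_n|\ge2^{\rho n}$ for $n\in K_l$. Shrink both $K_l$ by applying Lemma \ref{exp} to $z:=\sum_s2^{-s}Ae_s$. Choose an available $r<\rho$ outside the two resulting countable sets.

Take a flat $u$ of exponent $r$ and domain $K_1\cup K_2$, with $B_n\cap\supp u\subset S_l$ for $n\in K_l$. Then $u\ad z$, so $u\ad Ae_s$ for all $s$. Take an uncountable almost disjoint family of subsets of $K_1\cup K_2$, each of which meets both $K_l$ in an infinite set. Add the restrictions of $u$ which have these sets as domains, and ban $r$. If $u_\gamma$ is one of them and $(w-b)u_\gamma\in Z_0$, then the blocks from $K_1$ give $|b-c|\le\delta$, and those from $K_2$ give $|b-c|\ge2\delta$. This is impossible, so (c) holds.\medskip

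Multiplication by the indicator of $\bigcup_nB_{2n}$ is not almost scalar and falls under Case 2. Thus each $\Lambda_i$ has an uncountable almost disjoint subset.
\end{proof}

\subsection{The Banach lattices $F$ and $E$}

The vectors $\pi g$, $g\in\Uo$, are positive, normalized and pairwise disjoint. Their closed span $Y$ is therefore a sublattice of $Z/Z_0$, and they form its unconditional basis. For $f\in\pi^{-1}Y$ write $\pi f=\sum_{g\in\Uo}\lambda_g(f)\pi g$. Each $\lambda_g$ is a lattice homomorphism of norm one. We abbreviate $\lambda_{u_\gamma}$ to $\lambda_\gamma$. With $\Lambda_0:=\varnothing$, define
\begin{align*}
F&:=\{f\in\pi^{-1}Y:\ f(s)=2\lambda_{h_s}(f)\text{ for all }s\in\N\},\\
F_i&:=\{f\in F:\ \lambda_\gamma(f)=0\text{ for all }\gamma\in\Lambda\setminus\Lambda_i\},\qquad i=0,1,2.
\end{align*}
Then $F$ is a closed sublattice of $Z$, and each $F_i$ is a closed ideal of $F$. Note that \eqref{small} holds for all small $A$ and all $f\in F$.

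Let $Qf:=\frac12\sum_sf(s)h_s$, where the sum is pointwise. This is a positive matrix of norm $\frac12$. Hence $R:=(I-Q)^{-1}=\sum_{k\ge0}Q^k$ satisfies $R\ge I$ and $\|R\|\le2$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{itemize}
\item[(i)] For $x\in Z$, we have $Rx\in F$ if and only if $\pi x$ lies in the closed span of $\{\pi u_\gamma\}_{\gamma\in\Lambda}$. In that case $\lambda_\gamma(Rx)=\lambda_\gamma(x)$ for all $\gamma$. In particular, $F_0=RZ_0$.
\item[(ii)] $F\cap Z_0=\{0\}$.
\item[(iii)] The function $Re_1\in F_0$ is strictly positive.
\item[(iv)] For $s,k\in\N$ there is $d_{sk}\in F_0$ with $0\le d_{sk}-e_s\le(Re_s)^{>k}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Both $\pi^{-1}Y$ and $QZ$ consist of null sequences. Put $f:=Rx=x+Qf$. If either $f$ or $x$ is in $\pi^{-1}Y$, then $f$ is a null sequence, and so the series defining $Qf$ converges in norm. Hence $\pi f=\pi x+\frac12\sum_sf(s)\pi h_s$, and the claim follows by comparing coefficients.

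(ii): If $f\in F\cap Z_0$, then $f(s)=2\lambda_{h_s}(f)=0$ for all $s$.

(iii): For $n\ge1$ and $t\in B_n$ we have $(Re_1)(t)=2^{-n-1}(Re_1)(p(n))$ and $p(n)<t$. Use induction.

(iv): Put
\[d_{sk}:=e_s+R\big((Qe_s)^{>k}\big)=R\big(e_s-Qe_s+(Qe_s)^{>k}\big).\]
The last argument of $R$ is finitely supported, so $d_{sk}\in F_0$. Also, $0\le d_{sk}-e_s\le RQe_s\le Re_s$. Since $p(n)<\min B_n$, both $Q$ and $R$ preserve the property of vanishing on $[1,k]$.
\end{proof}

We can now define our space:
\[E:=\big\{(f_1,f_2)\in F\oplus_\infty F:\ \lambda_\gamma(f_1)=\lambda_\gamma(f_2)\text{ for }\gamma\in\Lambda_1,\quad\lambda_\gamma(f_1)=0\text{ for }\gamma\in\Lambda_2\big\}.\]
It is a closed sublattice of $F\oplus_\infty F$, and $E_0:=F_0\oplus F_0$ is a closed ideal of $E$. The formula
\[P(f_1,f_2):=(f_1,f_1)\]
defines a projection on $E$ which is a lattice homomorphism.

For $f\in Z$ and $v\in\R^2$ write $f\otimes v:=(v_1f,v_2f)$, and let $\epsilon_1,\epsilon_2$ be the standard basis of $\R^2$. Put $v_\gamma:=(1,1)$ for $\gamma\in\Lambda_1$, and $v_\gamma:=(0,1)$ for $\gamma\in\Lambda_2$. Then $g_\gamma:=Ru_\gamma\otimes v_\gamma$ belongs to $E_+$.

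\section{Regular operators on $E$}\label{secop}

\subsection{The matrix of a positive operator}

\begin{lemma}\label{matrix}
Let $i\in\{0,1,2\}$ and let $T:F_i\to Z$ be positive. There is a unique matrix $A$ which agrees with $T$ on $F_0$. Moreover:
\begin{itemize}
\item[(i)] $A\ge0$, and $Af\le Tf$ for $0\le f\in F_i$.
\item[(ii)] If $\Lambda'\subset\Lambda_i$ is almost disjoint, then $TRu_\gamma=ARu_\gamma$ for all but countably many $\gamma\in\Lambda'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A'$ be the array with columns $TRe_s\ge0$. For $f\in Z_+$ we have $\|A'(f-f^{>k})\|\le\|TR\|\|f\|$, so $A'$ is a matrix by monotone convergence. It agrees with $TR$ on $Z_0$, where finitely supported vectors are dense. Hence $A:=A'(I-Q)$ agrees with $T$ on $F_0$. By dominated convergence, any matrix with this property satisfies $Ae_s=\lim_kTd_{sk}$ pointwise. This gives uniqueness and positivity.

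(i): We have $f\wedge kRe_1\in F_0$, and so $Tf\ge A(f\wedge kRe_1)$. The right-hand side increases pointwise to $Af$.

(ii): Fix $t\in\N$. The bounded functional $\eta(x):=((T-A)Rx)(t)$ on $R^{-1}F_i$ vanishes on $Z_0$, and $\eta(u_\gamma)\ge0$ for $\gamma\in\Lambda_i$. Every sum of finitely many distinct $u_\gamma$, $\gamma\in\Lambda'$, is within distance $1$ of $Z_0$. Thus $\sum_{\gamma\in\Lambda'}\eta(u_\gamma)\le\|\eta\|$, and only countably many terms are non-zero. Now let $t$ vary.
\end{proof}

We call $A$ \emph{the matrix of} $T$.

\begin{proposition}\label{rigid}
If $i\in\{1,2\}$ and $T:F_i\to F$ is positive, then the matrix $A$ of $T$ is almost scalar.
\end{proposition}
\begin{proof}
For $\gamma\in\Lambda_i$ put $f_\gamma:=TRu_\gamma\in F$, so that $f_\gamma\ge ARu_\gamma\ge Au_\gamma$. We exclude the three alternatives of Proposition \ref{rec}.

In case (a), $\pi z$ is disjoint from $Y$ and $0\le\pi z\le\pi f_\gamma\in Y$. Hence $\pi z=0$, a contradiction.

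In case (b), $\delta\le\|\pi(f_{\gamma_m}\wedge g)\|\le\lambda_g(f_{\gamma_m})$ for all $m$. Since $\|\sum_{m\le N}u_{\gamma_m}\|=1$, summing gives $N\delta\le\|TR\|$ for every $N$, a contradiction.

In case (c), Lemma \ref{matrix} provides $\gamma\in\Lambda'$ with $f_\gamma=Ay$, where $y:=Ru_\gamma=u_\gamma+Qy$. Thus
\[f_\gamma=wu_\gamma+wQy+A^\circ y.\]
The second term is dominated by a multiple of a flat vector of exponent $1$. By \eqref{small}, the third term is the norm convergent sum $\sum_sy(s)A^\circ e_s$. Therefore $f_\gamma-wu_\gamma\ad u_\gamma$. On the other hand, $f_\gamma-bu_\gamma\ad u_\gamma$ for $b:=\lambda_\gamma(f_\gamma)$. Consequently $\pi((w-b)u_\gamma)$ is disjoint from $\pi u_\gamma$. It also lies in the ideal generated by $\pi u_\gamma$, so it is zero. This contradicts (c).
\end{proof}

\subsection{The main theorem}

Let $\Omega$ be the disjoint union of $\N\times\{1,2\}$ and $\Lambda$. For $f=(f_1,f_2)\in E$ put $\varphi_{(s,j)}(f):=f_j(s)$ and $\varphi_\gamma(f):=\lambda_\gamma(f_2)$. Let $\No$ consist of all $y=(y_\omega)\in E^\Omega$ such that $\sum_\omega\varphi_\omega(f)|y_\omega|$ converges unconditionally in norm, for every $f\in E_+$. By the Cauchy criterion $\No$ is an ideal of $E^\Omega$, and hence a vector lattice. Each $y\in\No$ defines a regular operator $N_yf:=\sum_\omega\varphi_\omega(f)y_\omega$ on $E$.

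\begin{theorem}\label{main}
The map $(\alpha,\beta,y)\mapsto\alpha I+\beta P+N_y$ is an order isomorphism from $\R\times\R\times\No$, ordered coordinatewise, onto $L_r(E)$.
\end{theorem}
\begin{proof}
The map is linear and positive. It suffices to show that it is injective, and that every positive operator is the image of a positive triple.

Assume that $\alpha I+\beta P+N_y=0$. By Lemma \ref{basic}(iv),
\[\big|N_y(d_{sk}\otimes\epsilon_j)-y_{(s,j)}\big|\le\sum_{t>k}(Re_s)(t)\,|y_{(t,j)}|\xrightarrow[k\to\infty]{}0 .\]
Since $d_{sk}\to e_s$ pointwise, we get $y_{(s,1)}=-e_s\otimes(\alpha+\beta,\beta)$ and $y_{(s,2)}=-e_s\otimes(0,\alpha)$. These vectors are zero by Lemma \ref{basic}(ii). Hence $\alpha=\beta=0$, and then $y_\gamma=N_yg_\gamma=0$ for all $\gamma$.\medskip

Now let $T:E\to E$ be positive.

\emph{Step 1: the matrix of $T$.} For $l,j\in\{1,2\}$ let $A_{lj}\ge0$ be the matrix of the operator $f\mapsto(T(f\otimes\epsilon_j))_l$ on $F_0$. The positive operators
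\[F_1\ni f\mapsto(T(f,f))_l\qquad\text{and}\qquad F_2\ni f\mapsto(T(0,f))_l\]
have matrices $A_{l1}+A_{l2}$ and $A_{l2}$. By Proposition \ref{rigid}, $A_{lj}=c_{lj}I+S_{lj}$, where $c_{lj}\ge0$ and $S_{lj}$ is small. Let $\mathbf{A}=\mathbf{C}+\mathbf{S}$ be the corresponding $2\times2$ block operators on $Z\oplus Z$. Then $\mathbf{A}$ agrees with $T$ on $E_0$. Truncating by multiples of $(Re_1,Re_1)$, as in Lemma \ref{matrix}(i), shows that $\mathbf{A}f\le Tf$ for $f\in E_+$.\medskip

\emph{Step 2: the small part.} Put $y_{(s,j)}:=\mathbf{S}(e_s\otimes\epsilon_j)$. By \eqref{small} and Lemma \ref{basic}(iv), this vector is the norm limit of
\[\mathbf{S}(d_{sk}\otimes\epsilon_j)=(T-\mathbf{C})(d_{sk}\otimes\epsilon_j).\]
Since $\mathbf{C}E_0\subset E_0$, we conclude that $y_{(s,j)}\in E$. The off-diagonal entries of each $S_{lj}$ are non-negative, so both coordinates of $y_{(s,j)}^-\in E$ are supported in $\{s\}$. Lemma \ref{basic}(ii) now gives $y_{(s,j)}\ge0$. Finally, \eqref{small} shows that $\mathbf{S}f=\sum_{s,j}f_j(s)y_{(s,j)}$ in norm, for $f\in E$. In particular, $\mathbf{S}E\subset E$.\medskip

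\emph{Step 3: the scalar part.} Each $\Lambda_i$ has an uncountable almost disjoint subset. By Lemma \ref{matrix}(ii) it contains some $\gamma$ with $Tg_\gamma=\mathbf{A}g_\gamma$. For this $\gamma$ we have $\mathbf{C}g_\gamma=Tg_\gamma-\mathbf{S}g_\gamma\in E$. Apply $\lambda_\gamma$ to both coordinates and use the definition of $E$. For $i=2$ we obtain $c_{12}=0$, and for $i=1$ we obtain $c_{11}+c_{12}=c_{21}+c_{22}$. Thus $\mathbf{C}=c_{22}I+c_{21}P$.\medskip

\emph{Step 4: the remainder.} By the previous steps $T':=T-\mathbf{A}$ is a positive operator from $E$ into $E$ which vanishes on $E_0$. Put $y_\gamma:=T'g_\gamma\ge0$. Let $f\in E$, let $\Gamma\subset\Lambda$ be finite, and put $f^\Gamma:=f-\sum_{\gamma\in\Gamma}\varphi_\gamma(f)g_\gamma$. By Lemma \ref{basic}(i),
\[\operatorname{dist}(f^\Gamma,E_0)\le2\max_j\big\|\pi(I-Q)f^\Gamma_j\big\|=2\max_j\Big\|\sum_{\gamma\notin\Gamma}\lambda_\gamma(f_j)\pi u_\gamma\Big\|.\]
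This tends to $0$ as $\Gamma$ increases. Hence $T'f=\sum_\gamma\varphi_\gamma(f)y_\gamma$.

Altogether, $y\in\No_+$ and $T=c_{22}I+c_{21}P+N_y$.
\end{proof}

\begin{corollary}\label{cor}
The Banach lattice $E$ has the following properties.
\begin{itemize}
\item[(i)] $L_r(E)$ is a vector lattice, and a Banach lattice algebra under the regular norm.
\item[(ii)] The formula \eqref{rk} fails for $T=I-P$.
\item[(iii)] $E$ has trivial centre, has no atoms, and is not Dedekind $\sigma$-complete.
\end{itemize}
\end{corollary}
\begin{proof}
(i) follows from Theorem \ref{main}, since the regular norm is always complete and submultiplicative, and equals $\||T|\|$ when $|T|$ exists.

(ii): The operator $I-P$ corresponds to $(1,-1,0)$, so $(I-P)^+=I$. Let $x:=(Re_1,0)>0$. Every element of $[0,x]$ has the form $(f,0)$ with $f\ge0$, and $(I-P)(f,0)=(0,-f)\le0$. Hence $\bigvee(I-P)[0,x]=0\ne x$.

(iii): By Theorem \ref{main}, $0\le T\le I$ implies $T\in\R I$. Thus $E$ has no non-trivial projection bands, although it contains disjoint non-zero vectors. An atom generates a projection band, and so does every element of a Dedekind $\sigma$-complete vector lattice.
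\end{proof}

\section{Spaces which force the formula}\label{secforce}

As in \cite{kx}, we say that a pair $(G,H)$ has the \emph{Riesz--Kantorovich property (RKP)} if \eqref{rk} holds for every $T\in L_r(G,H)$ which has a positive part. Equivalently, $|T|x=\bigvee T[-x,x]$ for $x\in G_+$ whenever $|T|$ exists.

Let $H^\delta$ be the Dedekind completion of $H$. We will use the following criterion from \cite{kx}: the RKP holds if every non-zero positive operator $G\to H^\delta$ dominates a non-zero positive operator $G\to H$. Indeed, if $T^+$ exceeded the positive part of $T$ in $L_r(G,H^\delta)$, we could subtract such an operator from it and still have a majorant of $T$ and $0$.

\subsection{Domains}

\begin{theorem}\label{domain}
For a Banach lattice $G$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G/J$ has an atom, for every proper closed ideal $J$;
\item[(ii)] $(G,H)$ has the RKP, for every Archimedean vector lattice $H$;
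\item[(iii)] $(G,H)$ has the RKP, for every AM-space $H$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $0<S\in L_r(G,H^\delta)$. The proper ideal $J:=\{x:S|x|=0\}$ is closed, because norm convergent sequences have relatively uniformly convergent subsequences. Let $a\in G_+$ represent an atom of $G/J$, and let $\lambda\in G^*_+$ be induced by its coordinate functional. Since $S$ factors positively through $G/J$, we have $S\ge\lambda\otimes Sa$ and $Sa>0$. Choose $y\in H$ with $0<y\le Sa$. Then $0<\lambda\otimes y\le S$.

(ii)$\Rightarrow$(iii) is trivial.\medskip

(iii)$\Rightarrow$(i): Assume that $G/J\ne\{0\}$ has no atoms. Its dual is the weak* closed ideal $J^\perp\subset G^*$. All limits below are weak* limits. If $J^\perp$ is atomic, let $D$ be its positive cone and fix $0\ne\mu_0\in D$. Otherwise, choose $0<\mu_0\in J^\perp$ which dominates no atom, and let $D:=\R_+\mu_0$. Fix $x\in G_+$ with $\mu_0(x)>0$, and consider the closed cone
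\[C:=\{(\nu,\mu)\in G^*\times D:\ |\nu|\le\mu,\ 2|\nu|(x)\le\mu(x)\}.\]
Let $H$ be the AM-space of positively homogeneous functions on $C$ which are continuous on bounded sets, with the supremum norm over $\{\|\mu\|\le1\}$. Define $T,S:G\to H$ by $(Tg)(\nu,\mu):=\nu(g)$ and $(Sg)(\nu,\mu):=\mu(g)$. Then $\pm T\le S$, $Sx>0$ and $T[-x,x]\le\frac12Sx$. So it is enough to prove that $S=|T|$.

A majorant of $\pm T$ determines a map $U:C\to G^*$, continuous on bounded sets, with $U(\nu,\mu)\ge|\nu|$. We must show that $U(\nu,\mu)\ge\mu$. This inequality passes to limits of bounded nets. By adding $\varepsilon\mu_0$ to $\mu$, we may therefore assume that $2|\nu|(x)<\mu(x)$.\medskip

\emph{Case 1: $J^\perp$ is not atomic.} Let $e$ be a component of $\mu$. On any given finite subset of $G$, each element of $[-e,e]$ agrees with some $\rho$ such that $|\rho|=e$. This is the extreme point argument of \cite{li}. Take $\rho$ extreme among the elements of $[-e,e]$ with the prescribed values. If $e-|\rho|\ne0$, it generates an infinite-dimensional ideal, which contains a two-sided perturbation of $\rho$ preserving these values.

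Suppose that $2(|\nu|+e)(x)\le\mu(x)$. Replace the part of $\nu$ in the band of $e$ by functionals $\rho$ as above. We obtain pairs in $C$ which converge to $(\nu,\mu)$ and at which $U\ge e$. Hence $U(\nu,\mu)\ge e$. Taking $\rho$ with $|\rho|=e$ and $\rho(x)=0$ splits any component $e$ into two components with equal values at $x$. Thus $\mu$ is the supremum of finitely many components with arbitrarily small values at $x$, and so $U(\nu,\mu)\ge\mu$.\medskip

\emph{Case 2: $J^\perp$ is atomic.} Call finite linear combinations of its atoms \emph{simple}. We claim that every atom $\delta$ of $J^\perp$ is the limit of a bounded net of simple positive functionals disjoint from $\delta$.

The coordinate functional $\lambda$ of $\delta$ is an atom of $(G/J)^{**}$, so it does not belong to $G/J$. By the Krein--\v{S}mulian theorem it is discontinuous on the unit ball of $J^\perp$, and hence on the positive part of that ball. Take a bounded positive net $\rho_a\to\rho$ with $\lambda(\rho_a)\to c\ne\lambda(\rho)$. After replacing $\rho_a$ by $\rho_a-\lambda(\rho_a)\delta$ and rescaling, we have $\rho_a\perp\delta$ and $\rho_a\to\rho\ge\delta$. For a finite-dimensional subspace $V\subset G$, the distance in $V^*$ from $\delta|_V$ to $[0,\rho_a]|_V$ equals
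\[\sup\{\delta(g)-\rho_a(g^+):\ g\in V,\ \|g\|\le1\}.\]
This tends to $0$, because $\rho_a\to\rho$ uniformly on compact sets. Thus $\delta$ lies in the closure of $\bigcup_a[0,\rho_a]$, where simple functionals are dense. The claim follows.

The coefficients of such a net at any atom disjoint from $\delta$ tend to $0$. Hence we can make the net disjoint from any prescribed simple functional, without increasing its bound.

Suppose first that $\mu$ is simple, and that an atom $\delta$ is a component of $\mu$ with
\begin{equation}\label{slack}
2(|\nu|+\delta)(x)<\mu(x).
\end{equation}
Write $\mu=\mu'+\delta$ and $\nu=\nu'+(a-b)\delta$, where $\nu'\perp\delta$, $a,b\ge0$ and $a+b=1$. Take approximants $\rho_1,\rho_2$ of $\delta$ which are disjoint from each other and from $\mu$. The pairs
\[(\nu'+a\rho_1-b\rho_2,\ \mu'+a\rho_1+b\rho_2)\]
eventually lie in $C$, and $U\ge a\rho_1+b\rho_2$ at them. In the limit, $U(\nu,\mu)\ge\delta$. So $U(\nu,\mu)\ge\mu$ if \eqref{slack} holds for all atomic components of $\mu$.

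For an arbitrary simple $\mu=\sum_l\delta_l$, fix a large $N$. In both $\nu$ and $\mu$, replace each $\delta_l$ by the average of $N$ of its approximants, choosing all the approximants pairwise disjoint. Since $2|\nu|(x)<\mu(x)$, the new pairs eventually satisfy \eqref{slack} for all their atomic components. In the limit we get $U(\nu,\mu)\ge\mu$. Finally, a general pair is the limit of its projections onto finite-dimensional bands, and these eventually satisfy the strict inequality $2|\nu|(x)<\mu(x)$.
\end{proof}

For example, $\Co(K)$ satisfies these conditions precisely when $K$ is scattered.

\subsection{Separable spaces}

The \emph{order continuous part} $H^a$ of a Banach lattice $H$ consists of those $y$ for which every disjoint sequence in $[0,|y|]$ is norm null. It is a closed and Dedekind complete ideal.

\begin{theorem}\label{range}
For a separable Banach lattice $H$ the following conditions are equivalent:
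\begin{itemize}
\item[(i)] $H^a$ is order dense in $H$;
\item[(ii)] $(G,H)$ has the RKP, for every Archimedean vector lattice $G$;
\item[(iii)] $(\Co[0,1],H)$ has the RKP.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Note that $H^a$ is an order dense ideal of $H^\delta$. Let $u$ be a quasi-interior point of $H$. Let $S:G\to H^\delta$ be positive, with $Sx>0$ for some $x\in G_+$. Choose $y\in H^a\cap[0,Sx]$ and $\varepsilon>0$ with $(y-\varepsilon u)^+\ne0$, and let $\Pi$ be the band projection of $H^\delta$ generated by this vector. Then $\Pi u\le y/\varepsilon$. For $h\in H_+$ the sequence $\Pi(h\wedge nu)$ lies in $H^a$, is norm Cauchy, and increases to $\Pi h$. Hence $\Pi H\subset H^a$, and so $\Pi H^\delta\subset H^a$. Thus $\Pi S$ is $H$-valued, and $0<\Pi S\le S$.

(ii)$\Rightarrow$(iii) is trivial.\medskip

(iii)$\Rightarrow$(i): Assume that some $u>0$ is disjoint from $H^a$. Let $\Vo$ be the set of weak* limits of sequences $\nu_k\in H^*_+$, $\|\nu_k\|\le1$, for which there are disjoint $w_k\in[0,u]$ with $\nu_k(u-w_k)=0$.

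We claim that if $0<y^+\le u$, then $\nu(y)>0$ for some $\nu\in\Vo$. Since $y^+\notin H^a$, there are disjoint $x_k\in[0,y^+]$ and $\varepsilon>0$ such that $x_k':=(x_k-\varepsilon u)^+$ has norm at least $\varepsilon$ for all $k$. Choose $\nu_k\ge0$ of norm one which vanishes on $\{x_k'\}^d$ and satisfies $\nu_k(x_k')\ge\varepsilon$. With $w_k:=u\wedge\varepsilon^{-1}x_k$ we have $\nu_k(u-w_k)=0$ and $\nu_k(y)\ge\varepsilon$. A weak* convergent subsequence proves the claim. By separability we may fix a weak* dense sequence $(\nu_n)_{n\in\N}$ in $\Vo$, with witnesses $\nu_{nk}$ and $w_{nk}$.

Let $\Delta:=\prod_{n\in\N}\big((\mathbb{Z}/2^{n+1}\mathbb{Z})\times\{\pm1\}^\N\big)$, with coordinates $i_n$ and $r_{nk}$, and with Haar measure $m$. View $\Delta$ as a closed subset of $[0,1]$, and put $\Delta_{nk}:=\{i_n\equiv k\}$. Represent the principal ideal $H_u$ as $\Co(L)$, with $u=\1$. For $l\in L$ let $\mu_l^\pm$ be the product probability on $\Delta$ whose $n$-th factor has density
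\[1\pm\sum_kw_{nk}(l)\,r_{nk}\1_{\Delta_{nk}}\]
with respect to Haar measure. At most one term of this sum is non-zero. Put $(S_\pm f)(l):=\int f\,d\mu_l^\pm$. If $f|_\Delta$ depends on finitely many coordinates, then $S_\pm f$ is a polynomial in finitely many $w_{nk}$. Hence $S_\pm$ are positive operators from $\Co[0,1]$ into $H_u$, with $S_\pm\1=u$.

Both $\mu_l^+$ and $\mu_l^-$ agree with $m$ outside a set of $m$-measure at most $\sum_n2^{-n-1}=\frac12$. Therefore $T:=S_+-S_-$ satisfies $T[0,\1]\le\frac12u$. It remains to show that $T^+=S_+$, that is, that every operator $U\le S_\pm$ satisfies $U\le0$.

Let $f\ge0$ vanish on $\Delta\setminus\Delta_{nk}$. Write $f=f_1+f_2$, where $f_1\ge0$ vanishes on $\{r_{nk}=1\}$ and $f_2\ge0$ vanishes on $\{r_{nk}=-1\}$. Then
\[Uf\le S_+f_1+S_-f_2\le2\|f\|(u-w_{nk}),\]
so $\nu_{nk}(Uf)\le0$. Letting $k\to\infty$ within its residue class modulo $2^{n+1}$ gives $\nu_n(Uf)\le0$. By a partition of unity this extends to all $f\in[0,\1]$. For such $f$ we have $(Uf)^+\le u$, and the claim yields $Uf\le0$.
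\end{proof}

In particular, $(\Co[0,1],\Co[0,1])$ fails the RKP. In contrast, Corollary \ref{cor} has no separable analogue. We claim no novelty for this fact; the proof follows that of \cite[Theorem 3.3]{aw2}.

\begin{proposition}
Let $G,H$ be Banach lattices, with $G$ separable. If $L_r(G,H)$ is a vector lattice, then $(G,H)$ has the RKP.
\end{proposition}
\begin{proof}
A Banach lattice with compact order intervals is atomic \cite{wa}, and compactness of order intervals passes to quotients. By Theorem \ref{domain} we may thus assume that some interval $[-x,x]$ is not compact. By the Arzel\`a--Ascoli theorem it is not equicontinuous on the positive part of the dual ball, which is weak* metrizable. After rescaling $x$, we get a weak* convergent sequence $\psi_n\to\psi$ in $G^*_+$ with $(\psi-\psi_n)^+(x)\ge1$.

Let $\Co(L)$ be a principal ideal of $H$, and let $W\subset L$ be a cozero set. For disjoint $y_n\in[0,\1]$ vanishing off $W$, put $T:=\sum_n(\psi-\psi_n)\otimes y_n$. Then $T\le\psi\otimes v$ for every $v\in\Co(L)_+$ which equals $1$ on $W$. Hence $T^+x\in\Co(L)$ vanishes off $\overline{W}$, and it dominates every $y_n$. Two such sequences suffice to cover $W$ by the sets $\{y_n=1\}$, so $\overline{W}$ is open. Thus $H$ is Dedekind $\sigma$-complete. Since $G$ is separable, the suprema in \eqref{rk} exist in $H$ for every regular operator, and so they define its positive part.
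\end{proof}

\section{A counterexample for increasing sequences}\label{secce}

In \cite[Examples 2.15 and 2.16]{b} it is shown that the supremum of an increasing sequence of order continuous homomorphisms need not be computed pointwise, and need not be order continuous. The range space there is not complete, and \cite[Remark 2.17]{b} asks for examples with Banach lattices. We keep the scheme of those examples, but replace the pair $(L_1,L_\infty)$ by $(E,E_0)$.

\begin{lemma}\label{last}
Let $U,V\in L_r(E)$ satisfy $U\ge0$, $V\ge I$ and $(V-U)E\subset E_0$. Then $U\ge I$.
\end{lemma}
\begin{proof}
Write $V-U=\alpha I+\beta P+N_y$, and take an uncountable almost disjoint $\Lambda'\subset\Lambda_2$. By Lemma \ref{matrix}(ii) and Step 4 in the proof of Theorem \ref{main}, applied to $U$ and $V$, we have $y_\gamma=0$ for all but countably many $\gamma\in\Lambda'$. Also, only countably many $\varphi_\gamma$ are non-zero on some $y_{(s,j)}$. Take $\gamma\in\Lambda'$ outside both exceptional sets. Since $Pg_\gamma=0$, we get $0=\varphi_\gamma((V-U)g_\gamma)=\alpha$. So $U$ and $V$ have the same coefficient at $I$. By Theorem \ref{main} this coefficient is at least $1$, and $U\ge I$.
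\end{proof}

\begin{example}
Let $G$ be the Banach lattice of norm convergent sequences in $E$, with the supremum norm, and let
\[H:=\{(g,f)\in G\oplus_\infty E:\ f-\lim g\in E_0\}.\]
Since $E_0$ is a closed ideal, $H$ is a Banach lattice. Define homomorphisms from $G$ into $H$ by
\[V_ng:=\big((g_1,\dots,g_n,0,\dots),0\big),\qquad Vg:=(g,\lim g).\]
The operators $V_n$ are order continuous, increasing, and dominated by $V$. We claim that $V$ is their supremum among all linear operators from $G$ into $H$.

Let $W=(W',W'')$ dominate every $V_n$. Then $W$ is positive, hence bounded, and $W'g\ge g$ for $g\in G_+$. Let $J_mf$ be the sequence which equals $f$ from the $m$-th place on, and $0$ before it. Lemma \ref{last}, applied to the operators $W''J_m$ and $\lim\circ\,W'J_m$ on $E$, gives $W''J_m\ge I$. For $g\in G_+$ we have $\|g\1_{[m,\infty)}-J_m\lim g\|\to0$, and
\[W''g\ge W''\big(g\1_{[m,\infty)}\big)\ge\lim g+W''\big(g\1_{[m,\infty)}-J_m\lim g\big).\]
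Hence $W''g\ge\lim g$, and so $W\ge V$.

Now take $0<x\in E_0$. The element $(J_1x,0)\in H$ dominates every $V_nJ_1x$ and is strictly smaller than $VJ_1x$. Thus the supremum is not pointwise. Moreover, $J_mx\downarrow0$ in $G$, while $VJ_mx\ge(0,x)>0$ in $H$. Thus $V$ is not order continuous.
\qed\end{example}

Our construction leaves the following variant of the problem open.

\begin{question}
Let $G,H$ be Banach lattices such that $H$ is Dedekind $\sigma$-complete and $L_r(G,H)$ is a vector lattice. Must $(G,H)$ have the RKP?
\end{question}

\end{document}
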